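\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\spr}{\mathrm{sp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of semistable reduction\\
for overconvergent $F$-isocrystals on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kedlaya proved that an overconvergent $F$-isocrystal on a curve extends to a
log-$F$-isocrystal after a finite cover. Almost all of the difficulty lies in
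the $p$-adic local monodromy theorem, which his proof quotes. We give a short
proof of the whole statement, including the local monodromy theorem, over an
arbitrary ground field. The new step replaces the decomposition theory of
$p$-adic differential equations by the Cayley--Hamilton theorem, applied to one
almost linear operator.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. Let $K_0$ be a complete discretely
valued field of characteristic $0$ with residue field $k$, equipped with a lift
$\sigma_0$ of the $p$-power Frobenius. Fix any power $q$ of $p$, and let
$\sigma$ be the corresponding power of $\sigma_0$. All $F$-isocrystals are taken
with respect to the $q$-power Frobenius.

\begin{theorem}[{Kedlaya \cite[Theorem 1.1]{Ke03}}]\label{global}
Let $X$ be a smooth geometrically connected curve over $k$, and let $\cE$ be an
overconvergent $F$-isocrystal on $X/K_0$. After replacing $k$ by a finite purely
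inseparable extension $k'$, there exist a finite generically \'etale morphism
$f\colon X_1\to X$, a smooth compactification $j\colon X_1\to\overline X_1$, and
a log-$F$-isocrystal $\cF$ on $(\overline X_1,\overline X_1\setminus X_1)$, with
nilpotent residues, such that $j^*\cF\cong f^*\cE$.
\end{theorem}

Replacing $k$ entails extending $(K_0,\sigma_0)$. We prove the conclusion over
\emph{every} complete discretely valued extension $(K',\sigma_0')$ whose residue
field contains $k'$. For example, $\sigma_0^m\colon K_0\to K_0$ gives the residue
field $k^{1/p^m}$ used in \cite{Ke03}. For perfect $k$ no extension is needed.

The substance of Theorem~\ref{global} is the local monodromy theorem, whose
terms are defined in \S\ref{conv}. We prove it too.

\begin{theorem}[Andr\'e, Kedlaya, Mebkhout]\label{local}
A differential module over the Robba ring with a Frobenius structure becomes
unipotent after pullback along a cover.
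\end{theorem}

\paragraph{Known proofs.}
In \cite{Ke03}, Theorem~\ref{global} is deduced from Theorem~\ref{local} by a
matrix factorization. The extension step is also treated by Matsuda and Trihan
\cite{MT} and in \cite[\S6]{Ke07}; on a curve it amounts to gluing in discs. The
complexity of a complete proof is therefore that of Theorem~\ref{local}, to which
I know four approaches.
\begin{itemize}
\item Andr\'e \cite{An} and Mebkhout \cite{Me} build on the Christol--Mebkhout
theory of indices, exponents and slope decompositions \cite{CM}.
\item Kedlaya \cite{Ke04,Ke05} proves the slope filtration theorem for Frobenius
modules and then applies Tsuzuki's unit-root theorem \cite{Ts}.
\item Kedlaya \cite{Ke15} gives a streamlined differential proof, which is the
closest to ours. It uses Frobenius antecedents and descendants, subsidiary radii
and their variation, decomposition by radii on annuli, refined decompositions,
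and $p$-adic exponents. For this background see \cite{Ke22,Xi}.
\item Ansch\"utz, Bosco, Le Bras, Rodr\'iguez Camargo and Scholze \cite{AB} use
analytic de Rham stacks of Fargues--Fontaine curves.
\end{itemize}

\paragraph{What is new.}
The theorems are known. The contribution is a proof that quotes no result of the
theories just listed. Its main new point is the proof of
Proposition~\ref{wild}: if $M$ is irreducible with break $b>0$ in $\ZZ[1/p]$,
then $\End M$ has smaller break. This is usually deduced from the refined
decomposition theorem. We use instead the operator
\[
 W=(t^b/\pi)^{p^h}\,D(D-1)\cdots(D-p^h+1),
 \qquad D=\nabla_{t\,d/dt},\quad \pi^{p-1}=-p,
\]
an analogue of the $p$-curvature. For large $h$ it is almost linear on any given
closed annulus. Its characteristic polynomial is bounded, hence almost constant.
Two distinct eigenvalues would split $M$, so there is only one, and it cancels
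in $\End M$. One estimate (Lemma~\ref{bound}) supplies what is needed both here
and in the case $b=0$.

\paragraph{Borrowed ideas.}
The use of the differential Galois group is due to Andr\'e \cite{An}. Lowering
the break by passing to $\End M$ appears in \cite{Me,Ke15}. Azzouz \cite{Az}
related the spectrum of $D$ modulo $\ZZ_p$ to radii of convergence.
Lemma~\ref{bound} uses the companion matrix argument of Christol and Dwork
\cite{CD}, and its part (c) is a form of the Dwork--Robba bound \cite{DR}.
Section~\ref{sec:tame} adapts Dwork's construction of exponents \cite{Dw}. The
rank one case goes back to Crew \cite{Cr87}, and \S\ref{sec:global} is standard.
We prove what we need of all these.

\section{Conventions}\label{conv}

Normalize $|p|=1/p$, take logarithms to base $p$, and write $|\cdot|_\infty$ for
the real absolute value. Extend $\sigma$ to an algebraic closure $\overline K$ of
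$K_0$ so that it still lifts the $q$-power map. This is possible because
$\mathrm{Gal}(\overline K/K_0)\to\mathrm{Aut}(\overline k/k)$ is onto. The letter
$K$ denotes a finite extension of $K_0$ containing $\pi$, enlarged when
necessary, with integers $\cO$ and maximal ideal $\fm$.

For $r>0$ put $|\sum c_it^i|_r=\max|c_i|p^{-ri}$. For a compact interval
$I\subset(0,\infty)$, let $A_I$ be the ring of Laurent series over $K$ that
converge for $-\log|t|\in I$, with norm $|\cdot|_I=\max_{r\in I}|\cdot|_r$.
If $J$ lies inside $I$ at distance $\eta>0$ from its ends, each monomial of
$f\in A_I$ satisfies Cauchy's inequality
\begin{equation}\label{cauchy}
 |c_it^i|_J\le p^{-\eta|i|_\infty}|f|_I .
\end{equation}
For irrational $r$ the ring $A_r=A_{[r,r]}$ is a complete valued field, since
each nonzero element has a unique largest monomial. The Robba ring $\cR_K$
consists of the series that converge for all small $r>0$. Put
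$\cR=\bigcup_K\cR_K$.

A \emph{(differential) module} is a finite free $\cR$-module $M$ with an additive
map $D$ satisfying $D(fv)=tf'v+fDv$. It is \emph{unipotent} if it is a successive
extension of trivial modules. A basis $e_1,\dots,e_n$ defines normed modules $M_I$
and $M_r$ over $A_I$ and $A_r$, for $I$ and $r$ in some interval $(0,r_0)$. We
shrink $r_0$ freely. The vectors $t^ie_j$ form an orthogonal basis of $M_r$ over
$K$. Computing on this basis shows that the norm $|T|_r$ and the spectral radius
$|T|_{\spr,r}$ of a polynomial $T$ in $D$ are log-convex in $r$, and are unchanged
by isometric extension of $K$.

If $g\in t\cO[[t]]$ has reduction $\bar g\neq0$, the substitution $t\mapsto g$
defines a pullback $g^*M$. We call $g$ a \emph{cover} if $\bar g'\ne0$, that is,
if $\bar g$ defines a separable extension of Laurent series fields. Covers are
closed under composition. Put $\varphi(\sum c_it^i)=\sum\sigma(c_i)t^{qi}$.
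A \emph{Frobenius structure} is an isomorphism $(\varphi^j)^*M\cong M$ for some
$j\geq1$. When using one, we replace $q$ and $\sigma$ by powers so that $j=1$. It
is then a $\varphi$-semilinear map $F$ with invertible matrix and $DF=qFD$.

Besides Krasner's lemma and gluing of coherent sheaves, we use the following
general facts.
\begin{itemize}
\item[(A)] The ring $\cR_K$ is a B\'ezout domain \cite{La}. By Weierstrass
factorization, its units are the products $ct^mu_+u_-$ with $c\in K^\times$,
$m\in\ZZ$, $u_+\in1+t\cO[[t]]$ and $u_-\in\cR_K\cap(1+t^{-1}\fm[[t^{-1}]])$.
\item[(B)] Modules form a Tannakian category over $\overline K$ (a consequence of
the B\'ezout property; see \cite{Cr98,An}). The Tannakian subcategory
$\langle M\rangle$ generated by $M$ is the category of representations of a linear
algebraic group $G(M)$, and any faithful representation generates it \cite{De}.
The group $G(g^*M)$ is a closed subgroup of $G(M)$, and $g^*$ is restriction.
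\item[(C)] In a commutative Banach algebra, the spectral radius of an element is
its maximum on the Berkovich spectrum. If $Q$ is a nonconstant polynomial, then
polynomials are dense among the analytic functions on the Weierstrass domain
$\{|Q|\le\rho\}$, and $f\mapsto f(T)$ extends continuously to these functions
whenever $|Q(T)|_\spr<\rho$ \cite[\S\S1.3, 2.2]{Be}.
\end{itemize}

\section{The distance from the spectrum to $\ZZ_p$}

Put $\delta(z)=\inf_{a\in\ZZ}|z-a|$. For $s>0$ the set $U_s=\{\delta\le s\}$ is a
finite disjoint union of closed discs of radius $s$ with integer centres. Write
$[f]_s$ for the supremum norm on $U_s$. For $i\in\ZZ$ we have
\begin{equation}\label{shift}
 f(D)\,t^i=t^if(D+i),\qquad [f(z+i)]_s=[f]_s .
\end{equation}
Define
\[
 Q_h(z)=z(z-1)\cdots(z-p^h+1),\qquad
 B(s)=\int_{\ZZ_p}\log\max(1,s/|a|)\,da .
\]
The function $B$ is an increasing bijection of $[0,\infty)$, and
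$B(s/q)=B(s)/q$ for $s\le1$. If $\delta(z)=s\ge p^{-h}$, then
$|Q_h(z)|=\prod_{0\le a<p^h}\max(s,|a|)$. Hence, for $s\ge p^{-h}$,
\begin{equation}\label{Q}
 \log[Q_h]_s=p^h\Bigl(B(s)-\frac1{p-1}\Bigr),\qquad
 U_s=\{|Q_h|\le[Q_h]_s\}.
\end{equation}
In particular $B(s)\in\QQ+\QQ\log s$.

Let $\Sigma$ be the Berkovich spectrum of the closed algebra generated by $D$
acting on $M_r$. It is a compact subset of the affine line. Define
\[
 s(M,r)=\max_\Sigma\delta,\qquad
 \kappa(s)=\sup_{0\ne f\in K[z]}|f(D)|_r/[f]_s\ \in[1,\infty].
\]
By (C) and \eqref{Q}, for $s\ge p^{-h}$,
\begin{equation}\label{test}
 s(M,r)\le s\iff|Q_h(D)|_{\spr,r}\le[Q_h]_s .
\end{equation}
Thus $\kappa(s)<\infty$ implies $s(M,r)\le s$. Conversely, (C) shows that
$\kappa(s)<\infty$ if $s(M,r)<s$. When $\kappa(s)$ is finite, $f(D)$ is defined
for every analytic $f$ on $U_s$, and $|f(D)|_r\le\kappa(s)[f]_s$.

\begin{lemma}\label{break}
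\begin{itemize}
\item[(a)] If $N\in\langle M\rangle$, then $s(N,r)\le s(M,r)$ for small $r$.
\item[(b)] If $M$ has a Frobenius structure, there is a number $b\ge0$, the
\emph{break} of $M$, such that $B(s(M,r))=br$ for small $r$. Pullback along $t^e$
with $p\nmid e$ multiplies $b$ by $e$.
\item[(c)] If $M$ has a Frobenius structure, so do its pullbacks along covers, and
so do the irreducible objects of $\langle M\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The trivial module has $s=0$, and \eqref{test} handles sums and subquotients.
On $\Hom(M,N)$ the derivation is $T\mapsto DT-TD$. Since $U_s$ is an additive
group, $|f(z-z')|\le[f]_s$ on $U_s\times U_s$. Expanding $f(z-z')$ on each product
of discs gives $\kappa_{\Hom(M,N)}(s)\le\kappa_M(s)\kappa_N(s)$. This handles duals
and tensor products.

(b) The pullback along $t^e$, taken at $r/e$, is
$\bigoplus_{0\le i<e}t^i\otimes M_r$, and its derivation acts on the $i$th summand
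as $i+eD$. Its invariant $s$ is therefore $\max_{z\in\Sigma}\delta(ez)$. Now
$\delta(ez)\le|e|\delta(z)$, with equality if $p\nmid e$ or $\delta(z)\le1$. This
gives the last assertion. It also gives $s(M,r/q)\le s(M,r)/q$, with equality if
$s(M,r)\le1$.

Put $\beta(r)=B(s(M,r))$. By \eqref{Q} and \eqref{test},
\[
 \max\{\beta(r),B(p^{-h})\}
 =\max\bigl\{p^{-h}\log|Q_h(D)|_{\spr,r}+\tfrac1{p-1},\,B(p^{-h})\bigr\}.
\]
Letting $h\to\infty$ shows that $\beta$ is convex, hence continuous. It follows
that $s(M,r)\to0$ as $r\to0$, and then that $\beta(r/q)=\beta(r)/q$ for small $r$.
So $\beta(r)/r$ is nondecreasing and invariant under $r\mapsto r/q$. It is
therefore constant.

(c) Counting factors of $p$ gives $[\binom zN]_{p^{-h}}\le p^{N/p^h}$. Suppose that
$\bar g_1=\bar g_2$. Then $|g_2/g_1-1|_r$ is bounded by a constant less than $1$ as
$r\to0$. Since $s(M,r)\to0$, the Taylor series
$\sum_N(g_2/g_1-1)^N\otimes\binom DNv$ converges for small $r$ and gives
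$g_2^*M\cong g_1^*M$. Applying this to $\sigma^*M$ and the congruent series
$\varphi(g)$ and $g^q$ yields $\varphi^*g^*M\cong g^*\varphi^*M\cong g^*M$.

The functor $\varphi^*$ is exact and preserves ranks. It therefore permutes the
finitely many classes of Jordan--H\"older factors of
$M^{\otimes i}\otimes(M^\vee)^{\otimes j}$, and some power of it fixes them.
\end{proof}

The next lemma extends the functional calculus to the critical value $s=s(M,r)$.

\begin{lemma}\label{bound}
Let $M$ have rank $n$, and let $r$ be irrational.
\begin{itemize}
\item[(a)] If $s>0$ and $s\ge s(M,r)$, then $\kappa(s)<\infty$.
\item[(b)] If $s(M,r)>0$, then $\log s(M,r)\in\QQ+\QQ r$.
\item[(c)] If $s(M,r)=0$, then $\kappa(p^{-h})\le p^{(n-1)h}\kappa(1)$ for all
$h\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h\ge0$ be least with $p^{-h}\le s$. For $s'$ slightly larger than $s$, the
set $U_{s'}$ consists of $p^h$ discs. Let $1_{a,h}$ be the characteristic function
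of the disc containing $a$, and put $P_{a,h}=1_{a,h}(D)$. By \eqref{shift},
$P_{a,h}=t^aP_{0,h}t^{-a}$. So the image $V$ of $P_{0,h}$ satisfies
$M_r=\bigoplus_{0\le a<p^h}t^aV$, and $V$ is an $n$-dimensional vector space over
the field $L\subset A_r$ of series in $t^{p^h}$. The derivation has norm $p^{-h}$
on $L$. Letting $s'\to s$ shows that $D$ has spectral radius at most $s$ on $V$.

For $0\ne v\in V$, take the shortest relation $D^lv=\sum_{i<l}c_iD^iv$ over $L$,
and put
\[
 \mu=\max\bigl\{p^{-h},\ \max_i|c_i|_r^{1/(l-i)}\bigr\}.
\]
Norm the $L$-span of $v,\dots,D^{l-1}v$ by making the $D^iv$ orthogonal of length
$\mu^i$. On this span $D$ is the sum of a companion matrix $\Gamma$, of norm at
most $\mu$, and coordinatewise differentiation, of norm $p^{-h}$. If $\mu>p^{-h}$,
the Newton polygon shows that $\Gamma$ has an eigenvalue of absolute value $\mu$.
Then $\|D^N-\Gamma^N\|<\mu^N=\|\Gamma^N\|$, so $D$ has spectral radius $\mu$ on the
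span. Thus $\mu\le s$ in all cases. Since $\|D^Nv\|\le\mu^N$, the coefficient of
$D^iv$ in $D^Nv$ has absolute value at most $\mu^{N-i}$. Hence
\[
 s^{-N}|D^Nv|_r\le\max_{i<n}s^{-i}|D^iv|_r\qquad(N\ge0).
\]
As $f(D)=\sum_at^af(D+a)P_{0,h}t^{-a}$, we obtain
\begin{equation}\label{kappa}
 \kappa(s)\le\max_{i<n}s^{-i}|D^iP_{0,h}|_r<\infty .
\end{equation}

(b) Take $s=s(M,r)$, and let $\mu_0\le s$ be the largest $\mu$ as $v$ runs through a
basis of $V$. Then $D-a$ has spectral radius at most $\mu_0$ on $t^aV$, so
$s\le\mu_0$. Finally, $\log\mu_0\in\QQ+\QQ r$.

(c) Let $s=p^{-h}$ with $h\ge1$. On $U_s$, the function $z^i1_{0,h}$ is the uniform
limit as $j\to\infty$ of
\[
 z^i\bigl(1-(z/p^{h-1})^{(p-1)p^j}\bigr)\,1_{0,h-1}.
\]
These functions have norm at most $(ps)^i$ on $U_{ps}$. So
$|D^iP_{0,h}|_r\le\kappa(ps)(ps)^i$, and \eqref{kappa} gives
$\kappa(s)\le p^{n-1}\kappa(ps)$.
\end{proof}

By (b), a break $b$ satisfies $br\in\QQ+\QQ r$ for uncountably many $r$. Hence
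\emph{breaks are rational}.

\section{Positive break}

\begin{prop}\label{wild}
Let $M$ be an irreducible module with a Frobenius structure and break $b>0$ in
$\ZZ[1/p]$. Then $\End M$ has break less than $b$.
\end{prop}

\begin{proof}
Let $n$ be the rank, and take $r_0$ so small that Lemma~\ref{break}(b) holds on
$(0,r_0)$ for $M$ and $\End M$. The module $M$ has no nonzero horizontal sections,
and by Schur's lemma its horizontal endomorphisms are scalars. The same is true of
$M_J$ for some compact $J\subset(0,r_0)$. Indeed, the relevant spaces are
finite-dimensional and decrease as $J$ grows, so they stabilize. Choose such a $J$
and a compact $I$ containing $J$ in its interior, both with irrational endpoints.

\medskip\noindent\emph{Step 1: an almost linear operator.}
Let $r$ be one of the four endpoints and put $s=s(M,r)$. Define a norm on $M_r$ by
\[
 \|v\|_r=\sup_{f\ne0}|f(D)v|_r/[f]_s .
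\]
By Lemma~\ref{bound}(a) there is one constant $\kappa$ with
$|v|_r\le\|v\|_r\le\kappa|v|_r$ at all four endpoints. The supremum can be computed
on the powers of $z-a$ on the individual discs, so enlarging $K$ changes neither
this norm nor $\kappa$. We have $\|f(D)\|_r\le[f]_s$. By \eqref{shift} we have
$\|t^iv\|_r=|t^i|_r\|v\|_r$, and so $\|uv\|_r\le|u|_r\|v\|_r$ for $u\in A_r$.

Let $\varepsilon$ be the largest of the four numbers $p^{-h}/s$. Choose $h$ so large
that $\kappa\varepsilon<1$ and $m=bp^h$ is an integer. Put
\[
 Q=Q_h,\qquad\lambda=\pi^{p^h}t^{-m},\qquad W=\lambda^{-1}Q(D).
\]
By \eqref{Q}, $|\lambda|_r=[Q]_s$. The identity
$Q(z+1)-Q(z)=p^hQ(z)/(z-p^h+1)$ gives, after telescoping,
\begin{equation}\label{period}
 [Q(z+i)-Q(z)]_s\le\varepsilon[Q]_s\qquad(i\in\ZZ).
\end{equation}
Therefore
\begin{equation}\label{almost}
 \|W\|_r\le1,\qquad\|t^{-i}Wt^i-W\|_r\le\varepsilon .
\end{equation}
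Let $\Omega$ be the $A_I$-linear endomorphism of $M_I$ with $\Omega e_j=We_j$.
Evaluating on the vectors $t^ie_j$ gives $\|W-\Omega\|_r\le\kappa\varepsilon<1$. In
particular $\|\Omega\|_r\le1$.

\medskip\noindent\emph{Step 2: Cayley--Hamilton.}
At each endpoint $r$ of $I$, the eigenvalues of $\Omega$ over the field $A_r$ have
absolute value at most $1$. So the coefficients of its characteristic polynomial
$\chi\in A_I[z]$ have norm at most $1$ on $I$. Let $\chi_0\in\cO[z]$ be the constant
term of $\chi$ with respect to $t$. By \eqref{cauchy}, the coefficients of
$\chi-\chi_0$ have norm less than $1$ on $J$. For an operator on $M_J$, write
$\|\cdot\|$ for the maximum of $\|\cdot\|_r$ over the two endpoints of $J$. Since
$\chi(\Omega)=0$, we get $\|\chi_0(\Omega)\|<1$, and hence $\|\chi_0(W)\|<1$.
Enlarge $K$ so that $\chi_0$ splits.

\medskip\noindent\emph{Step 3: there is only one eigenvalue.}
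Let $\cC$ be the closure of $\cO[W]$ for $\|\cdot\|$. We claim that every idempotent
$P\in\cC$ is $0$ or $1$.

Since $[D,W]=mW$, the map $[D,\cdot\,]$ is a derivation of the commutative ring
$\cC$. A derivation kills idempotents, so $P$ commutes with $D$. From
$\pi^{p^h}W=Q(D-m)t^m$ we now get $Q(D-m)[P,t^m]=0$. Each factor $D-i=t^iDt^{-i}$ of
$Q(D-m)$ is injective on $M_J$, so $P$ commutes with $t^m$. Thus $P$ commutes with
$t^{-1}Wt=\lambda^{-1}Q(D+1)$, and hence with $P'=t^{-1}Pt$. Commuting idempotents
satisfy $(P-P')^3=P-P'$, while $\|P-P'\|\le\varepsilon<1$ by \eqref{almost}. So
$P=P'$. This means that $P$ is an $A_J$-linear horizontal endomorphism, hence a
scalar. The claim follows.

Let $\fn\subset\cC$ be the ideal of elements of norm less than $1$. Idempotents lift
from $\cC/\fn$ to $\cC$, by iterating $x\mapsto3x^2-2x^3$. By Step 2, $\cC/\fn$ is
therefore a quotient of $(\cO/\fm)[z]/(\chi_0)$ with no nontrivial idempotent. So for
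some root $c$ of $\chi_0$,
\begin{equation}\label{one}
 \|(W-c)^n\|<1 .
\end{equation}

\medskip\noindent\emph{Step 4: the eigenvalue cancels in $\End M$.}
Fix an endpoint $r$ of $J$. We first check that, for some $\theta<1$,
\begin{equation}\label{add}
 |Q(z-z')-Q(z)+Q(z')|\le\theta[Q]_s\quad\text{on }U_s\times U_s .
\end{equation}
By \eqref{period} we may assume $|z|,|z'|\le s$. As $B(s)=br$ is irrational, $s$ is
not an integral power of $p$. So in each factor $z-a$ of $Q$ one of the two terms
strictly dominates in the Gauss norm of radius $s$. The number of factors in which
$z$ dominates is a power $p^l$ of $p$. Thus $Q$ is a multiple of $z^{p^l}$ plus terms
of smaller norm. Since $z^{p^l}$ is additive modulo $p$, \eqref{add} follows.

Give $E=(\End M)_r$ the operator norm defined by $\|\cdot\|_r$. Its derivation is
$D_ET=DT-TD$. Put $W_E=\lambda^{-1}Q(D_E)$. In \eqref{add}, substitute left and right
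multiplication by $D$ for $z$ and $z'$, expanding on each product of discs. Since
$T\in E$ commutes with $\lambda$, we obtain
\[
 \|W_ET-[W,T]\|_r\le\theta\|T\|_r .
\]
Both $W_E$ and $\ad W$ have norm at most $1$, so by induction
$\|W_E^{2n}T-(\ad W)^{2n}T\|_r\le\theta\|T\|_r$. But $\ad W=\ad(W-c)$, and every term
in the binomial expansion of $(\ad(W-c))^{2n}T$ contains a factor $(W-c)^n$. By
\eqref{one}, $\|W_E^{2n}\|_r<1$. Finally,
\[
 W_E^{2n}=\lambda^{-2n}\prod_{0\le j<2n}Q(D_E+jm).
\]
So every point $z$ of the spectrum of $D_E$ satisfies
$\prod_j|Q(z+jm)|<[Q]_s^{2n}$, which forces $\delta(z)<s$. Hence
$s(\End M,r)<s(M,r)$.
\end{proof}

\section{Break zero}\label{sec:tame}

\begin{prop}\label{tame}
A nonzero module $M$ with a Frobenius structure, break $0$ and trivial determinant
has a submodule of rank one.
\end{prop}

\begin{proof}
Choose the basis so that $e_1\wedge\dots\wedge e_n$ is horizontal, and use this
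vector to regard determinants as functions. The projectors $P_{a,h}$, for
$a\in\ZZ_p$ and $h\ge0$, act compatibly on all the $M_I$. By Lemma~\ref{bound}(c) and
log-convexity, their norms are at most $p^{O(h)}$. Implied constants may depend on
$I$.

Say that $v\in M_I$ has \emph{weight $a$ modulo $p^h$} if $P_{a,h}v=v$. This holds if
and only if $p^{hN}|(D-a)^Nv|_I$ is bounded in $N$. To see this, apply the functional
calculus to $(z-a)^N$ on the disc of $U_{p^{-h}}$ containing $a$, and to $(z-a)^{-N}$
on the other discs, where $|z-a|\ge p^{1-h}$. Consequently $t^m$ has weight $m$,
weights add in products by the Leibniz rule, and $F$ multiplies weights by $q$.

\medskip\noindent\emph{Step 1: bases of weight vectors.}
For $a_1,\dots,a_n\in\ZZ_p$ put $v_{i,h}=P_{a_i,h}e_i$ and
$\Delta_h=\det(v_{1,h},\dots,v_{n,h})$. We have $\Delta_0=1$ and
$P_{a,h}=\sum_{0\le j<p}P_{a+jp^h,h+1}$. By multilinearity we can therefore choose the
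$a_i$, one digit at a time, so that the constant term of every $\Delta_h$ has absolute
value at least $1$.

The function $\Delta_h$ has a weight modulo $p^h$ and a nonzero constant term, so it is
a series in $t^{p^h}$. It has norm at most $p^{O(h)}$ on every interval. By
\eqref{cauchy}, its nonconstant part tends to $0$ on every interval. Thus for each $I$
and all large $h$, the $v_{i,h}$ form a basis of $M_I$, and the change of basis matrix
and its inverse have norm at most $p^{O(h)}$.

\medskip\noindent\emph{Step 2: the $a_i$ are rational.}
Take $I\subset(0,r_0/q)$ and $r$ in its interior, and write
$Fv_{j,h}=\sum_iT_{ij}v_{i,h}$. Then $|T|_I\le p^{O(h)}$. If $\Phi$ is the matrix of
$F$ in the basis $(e_i)$, then $\det T=\det\Phi\cdot\varphi(\Delta_h)/\Delta_h$, so
$|\det T|_r\ge p^{-O(h)}$. Hence there is a permutation $\tau$, depending on $h$, with
$|T_{\tau(j),j}|_r\ge p^{-O(h)}$ for all $j$. By \eqref{cauchy}, this entry contains a
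monomial $t^{m_j}$ with $|m_j|_\infty=O(h)$. Comparing weights gives
\[
 qa_j\equiv a_{\tau(j)}+m_j\pmod{p^h}.
\]
Put $d=q^{n!}-1$ and fix $j$. Iterating $n!$ times shows that $da_j$ is congruent
modulo $p^h$ to an integer $x_h$ with $|x_h|_\infty=O(h)$. Since $p^h$ divides
$x_{h+1}-x_h$, the sequence $x_h$ is eventually constant. So $da_j\in\ZZ$.

\medskip\noindent\emph{Step 3: passage to the limit.}
Expand $e_i$ in the vectors $t^mv_{j,h+1}$. The difference
$v_{i,h}-v_{i,h+1}=(P_{a_i,h}-P_{a_i,h+1})e_i$ consists of the terms for which
$m+a_j-a_i$ has valuation exactly $h$. For these, $d(m+a_j-a_i)$ is a nonzero integer
divisible by $p^h$, so $|m|_\infty\ge p^h/d-O(1)$. By \eqref{cauchy}, on each interval
the difference has norm at most $p^{O(h)-\eta p^h/d}$ for some $\eta>0$.

So $v_{i,h}$ converges to a vector $v_i\in M$, of weight $a_i$ modulo every $p^h$. The
determinant of the $v_i$ is $\lim\Delta_h$, a nonzero constant, so they form a basis.
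The vectors of weight $a_1$ modulo every $p^h$ are then the $\overline K$-linear
combinations of those $t^{a_1-a_j}v_j$ for which $a_1-a_j\in\ZZ$. They form a nonzero
finite-dimensional space stable under $D$. An eigenvector of $D$ in this space spans a
submodule of rank one.
\end{proof}

\section{Rank one}

\begin{prop}\label{rankone}
Let $N$ be a nontrivial module of rank one with a Frobenius structure. Then some tensor
power of $N$ is nontrivial but becomes trivial on a cover.
\end{prop}

\begin{proof}
Write $De=\gamma e$ and, by (A), $Fe=ct^mu_+u_-e$. Split
$\gamma=\gamma_-+\gamma_0+\gamma_+$ according to the sign of the exponents. The
relation $DF=qFD$ becomes
\[
 \gamma_0+m=q\sigma(\gamma_0),\qquad
 \gamma_\pm+Du_\pm/u_\pm=q\varphi(\gamma_\pm).
\]
These equations determine $\gamma$. They give $\gamma_0=m/(q-1)$ and
$\gamma_\pm=-Dy_\pm/y_\pm$, where $y_\pm=\prod_{j\ge0}\varphi^j(u_\pm)$ is a formal
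series in $t^{\pm1}$. The equation $Dy_\pm=-\gamma_\pm y_\pm$ shows that $y_\pm$ has
coefficients in $K$. So $y_+\in1+t\cO[[t]]$ is a unit of $\cR$, and $y=y_-$ lies in
$1+t^{-1}\fm[[t^{-1}]]$. Replacing $e$ by $y_+e$, we get $N=N_0\otimes N_-$, with the
factors defined by $\gamma_0$ and $\gamma_-$.

By (A), $N_-^{\otimes j}$ is trivial if and only if $y^j\in\cR$. The series
$D^{-1}\gamma_-$ lies in $\cR$ and has only negative exponents, so
$y^{p^j}=\exp(-p^jD^{-1}\gamma_-)\in\cR$ for large $j$. Thus $N_-$ has $p$-power order,
while the order of $N_0$ divides $q-1$. If $N_-$ is trivial, the cover $t^{q-1}$
trivializes $N$. Otherwise, replacing $N$ by a tensor power, we may assume that
$N=N_-$ is nontrivial and $y^p\in\cR$.

Write $y=1+\alpha w$ with $\alpha\in\fm$, $w\in t^{-1}\cO[[t^{-1}]]$ and $\bar w\ne0$.
Suppose that $|\alpha|>|\pi|$. Then $(y^p-1)/\alpha^p$ reduces to $\bar w^p$. Its
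coefficients tend to $0$, so $\bar w$ is a polynomial in $t^{-1}$. Let
$w_0\in t^{-1}\cO[t^{-1}]$ lift $\bar w$. Dividing $y$ by the unit $1+\alpha w_0$
decreases $|\alpha|$ and does not change the isomorphism class of $N$. Since the
valuation is discrete, we reach $|\alpha|\le|\pi|$. Then $y^p=1+\pi^pf$, where
$f\in\cR$ has integral coefficients.

After enlarging $K$, the Artin--Schreier equation $x^p-x=\bar f$ defines a trivial or
totally ramified separable extension. So there is a cover $g$ for which
$x^p-x=\bar f(\bar g)$ has a solution in $(\cO/\fm)((t))$. Let $x_0\in\cO[t^{-1}]$ lift
its terms of degree at most $0$. Since $\pi^{p-1}=-p$,
\[
 \frac{g^*(y^p)}{(1+\pi x_0)^p}=1+\pi^pf_1,\qquad
 \bar f_1=\bar f(\bar g)-\bar x_0^p+\bar x_0\in t(\cO/\fm)[[t]].
\]
Hence $|f_1|_r<1$ for small $r>0$, and the binomial series for $(1+\pi^pf_1)^{1/p}$
converges in $\cR$. So $g^*(y^p)=u^p$ for a unit $u\in\cR$, and $u\otimes e$ is a
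horizontal basis of $g^*N$.
\end{proof}

\section{Proof of Theorem~\ref{local}}

Choose a cover $g$ for which $G=G(g^*M)$ has the least dimension and, subject to that,
the fewest components. Replace $M$ by $g^*M$, using Lemma~\ref{break}(c). Further
covers do not change $G$. So nontrivial objects of $\langle M\rangle$ stay nontrivial
on every cover, and irreducible objects stay irreducible. Irreducible objects have
Frobenius structures by Lemma~\ref{break}(c). By Proposition~\ref{rankone}, $G$ has no
nontrivial character.

Suppose that $G$ is not unipotent. If $G$ is disconnected, it has a finite simple
quotient. If $G$ is connected, it has $\mathbb G_m$ or a simple adjoint group as a
quotient. As $G$ has no nontrivial character, in either case it has a nonabelian
quotient $H$ with no closed normal subgroups other than $1$ and $H$.

Let $N$ be a nontrivial irreducible representation of $H$. It has rank greater than $1$
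and trivial determinant, so its break $b$ is positive by Proposition~\ref{tame}. As $b$
is rational, a cover $t^e$ with $p\nmid e$ lets us assume $b\in\ZZ[1/p]$. By
Proposition~\ref{wild}, $\End N$ has break less than $b$. But $H$ acts faithfully on
$N$ and has trivial centre, so it acts faithfully on $\End N$. Thus
$N\in\langle\End N\rangle$, contradicting Lemma~\ref{break}(a).

So $G$ is unipotent, and hence so is $M$. \qed

\section{Proof of Theorem~\ref{global}}\label{sec:global}

We use the same description of log-$F$-isocrystals as \cite[\S3]{Ke03}; see
\cite[\S6]{Ke07} for the comparison with Shiho's definition. They glue in the Zariski
topology. Locally, they are finite projective modules over a dagger algebra lifting the
curve, with a logarithmic connection and a compatible Frobenius isomorphism.

At a rational boundary point $x$, the isocrystal $\cE$ is defined on an annulus at the
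edge of the residue disc. This gives a module $M_x$ with a Frobenius structure. Suppose
that a finite map of curves sends $y$ to $x$ and is given in local parameters by
$t\mapsto\bar g(t)$. By the definition of pullback of isocrystals, the module at $y$ is
$g^*M_x$, for any lift $g$.

\paragraph{The cover.}
Over a finite extension $k_1$ of $k$, the curve $X$ has a smooth compactification with
rational boundary points. After enlarging $k_1$, Theorem~\ref{local} gives, for each
boundary point $x$, a finite separable extension $L_x$ of the completion $k_1((t))$
over which $M_x$ becomes unipotent. By Krasner's lemma, $L_x$ is a completion of a
finite separable extension of $k_1(X)$. Take a finite Galois extension of $k_1(X)$
containing all of these. Each of its completions above $x$ contains a copy of $L_x$.

Enlarge $k_1$ again, replacing the Galois extension by a compositum. We may then assume
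that the corresponding projective curve $\overline X_1$ is smooth, that its boundary
points are rational, and that $k_1/k$ is normal. Let $X_1$ be the preimage of $X$. The
pullback of $\cE$ has a unipotent module over $\cR$ at every boundary point.

Let $k'$ be the maximal purely inseparable subextension of $k_1/k$. Then $k_1/k'$ is
separable. So $\overline X_1$ and its reduced boundary are smooth over $k'$, and
$f\colon X_1\to X_{k'}$ is finite and generically \'etale.

Let $K'$ be as after Theorem~\ref{global}. Over its residue field, $k_1$ splits into
finite separable extensions. These correspond to unramified extensions of $K'$, to which
Frobenius extends uniquely. By restriction of scalars we may replace $K'$ by each of
them, and so assume that its residue field contains $k_1$. Choose a $K_0$-embedding
$\overline K\to\overline{K'}$ compatible with this inclusion. The module $M$ over
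$\cR_{K'}$ of $f^*\cE$ at a boundary point $y$ is then unipotent over $\overline{K'}$.

\paragraph{The extension.}
Let $n$ be the rank of $M$, and put $V=\ker D^n\subset M$. We claim that
$M=V\otimes_{K'}\cR_{K'}$. This can be checked over $\overline{K'}$. If $C$ is a
constant nilpotent matrix, then $t\,d/dt+C$ is bijective on vectors of series without
constant term: its inverse is the finite sum $\sum_j(-C)^j(t\,d/dt)^{-j-1}$. By
induction along a unipotent filtration, we can therefore adjust each basis vector so
that $D$ has a constant nilpotent matrix. The same bijectivity shows that this basis
spans $\ker D^n$, which proves the claim.

Choose an affine neighbourhood $U$ of $y$ containing no other boundary point, with an
\'etale coordinate $t$ that vanishes only at $y$. Choose a dagger lift $A$ of $U$, and
the Frobenius lift with $t\mapsto t^q$. Then $f^*\cE$ is a vector bundle with
connection on a strict neighbourhood of the tube of $U$, with a closed subdisc of the
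residue disc of $y$ removed. Glue it, along an annulus at the edge of the residue disc,
to the trivial bundle with fibre $V$ on that disc, with connection $d+D|_V\,dt/t$. By
Kiehl's theorem we obtain a finite projective $A$-module with a logarithmic connection.
Its residue $D|_V$ is nilpotent.

Since $D^nF=q^nFD^n$, the map $F$ preserves $V$. Its matrix in a basis of $V$ is thus
constant and invertible, so the Frobenius isomorphism extends across the disc. This
extends $f^*\cE$ to a log-$F$-isocrystal on $(U,\{y\})$. The neighbourhoods of distinct
boundary points meet only inside $X_1$, so these extensions glue with $f^*\cE$ to give
$\cF$. \qed

\end{document}
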